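\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Colorful Tverberg Theorems and Selection Lemmas\\ from the Radon Number Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The colorful Tverberg theorem and the point selection lemma in $\R^d$ use $d+1$ colors, one less than the Radon number. We ask how many colors are needed in an abstract convexity space of which we know only that its Radon number is at most $D$. The published bounds for the selection lemma are superexponential in $D$ in general, and $O(D^2\log D)$ under a separation axiom.

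We prove that $\binom D2$ colors suffice in \emph{every} convexity space, and that $hD$ colors suffice if the Helly number is $h$. The conclusion is homogeneous: large color classes contain subclasses of any prescribed size all of whose rainbow hulls share a point. For separable spaces, where Keller and Smorodinsky used $O(D^3)$ colors, we obtain the subquadratic bound $O(D^{3/2})$. In the other direction, we construct spaces that require $2D-O(\sqrt D)$ colors, so the Euclidean value $D-1$ is not a consequence of Radon's theorem. Our bounds have the right order whenever the Helly number is bounded. They yield colorful, uncolored and second selection lemmas, and weak $\varepsilon$-net and piercing theorems with the same exponents.
\end{abstract}

\section{Introduction}

The colorful Tverberg theorem says that $d+1$ large color classes in $\R^d$ contain many disjoint rainbow simplices with a common point. It is closely tied to point selection, weak $\varepsilon$-nets and piercing theorems, where the number of colors reappears as an exponent. Its classical proofs use topology, and the recent combinatorial proofs with more colors use separation by halfspaces. This suggests a basic question: how many colors are needed if Radon's theorem is the only geometric input?

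In this paper we show that quadratically many colors in the Radon number always suffice. This is fewer than the number previously known to suffice even with separation. The proof passes by Ramsey's theorem to a highly symmetric array of points, and then plays the Radon number and the Helly number against each other inside this array.

An \emph{abstract convexity space} is a nonempty set $X$ with a family $\mathcal C$ of subsets, the \emph{convex sets}, that contains $\emptyset$ and $X$ and is closed under intersections and unions of chains. The smallest convex set containing $A$ is denoted by $\conv(A)$. The \emph{Radon number} is at most $D$ if every $D$ points can be split into two parts with intersecting hulls. This then holds for sequences of $D$ points too, since two equal points can be put in different parts. The \emph{Helly number} is at most $h$ if every finite family of convex sets with empty intersection has at most $h$ members with empty intersection. By Levi's theorem~\cite{Levi51}, one can always take $h=D-1$. Throughout, $D\ge3$ and $2\le h\le D-1$ are upper bounds on these two numbers.

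A \emph{halfspace} is a convex set with convex complement. We call a space \emph{separable} if every two disjoint convex sets lie in complementary halfspaces, and \emph{point-separable} if this holds for every convex set and every point outside it.

A \emph{color class} is a finite sequence of points, with repetitions allowed, and a \emph{subclass} is a subsequence. A \emph{rainbow tuple} picks one entry of each class, and its convex hull is a \emph{rainbow hull}. Rainbow tuples are \emph{disjoint} if they use different positions in every class. A space has the \emph{colorful Tverberg property with $a$ colors} if, for some constant $C$ and all $r$, any $a$ classes of size at least $Cr$ contain $r$ pairwise disjoint rainbow tuples whose hulls have a common point.

\subsection{Background}

\paragraph{Colorful Tverberg theorems and selection lemmas in $\R^d$.}
B\'ar\'any's selection lemma~\cite{Barany82} finds a point in a positive fraction of the simplices spanned by a finite set in $\R^d$. The colorful Tverberg problem was raised by B\'ar\'any, F\"uredi and Lov\'asz~\cite{BFL90} in their work on halving planes. \v{Z}ivaljevi\'c and Vre\'cica~\cite{ZV92} proved by topological methods that $d+1$ colors suffice, and fewer clearly do not. Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK92} deduced the second selection lemma, which applies to any dense family of simplices. Pach~\cite{Pach98} proved a homogeneous version, in which all rainbow simplices of suitable subclasses share a point.

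\paragraph{General convexity spaces.}
The problem of deriving Tverberg-type theorems from the Radon number goes back to Eckhoff's partition conjecture; see Jamison~\cite{Jamison81}, Bukh~\cite{Bukh10} and P\'alv\"olgyi~\cite{Palvolgyi22}. We use the following colorful and fractional Helly theorems. As usual, families may have repeated members.

\begin{theorem}[{Holmsen--Lee~\cite[Lemma~2.3 and Theorem~1.1]{HL21}}]\label{thm:HL}
For every $D$ there are an integer $M$ and a function $\beta:(0,1)\to(0,1)$ such that the following hold in every convexity space with Radon number at most $D$.
\begin{enumerate}
\item[(i)] If each of $M$ finite families of convex sets has empty intersection, then one can choose a member of each family so that the chosen sets have empty intersection.
\item[(ii)] If at least an $\alpha$-fraction of the $M$-element subfamilies of a family of $N\ge M$ convex sets have a common point, then some point lies in at least $\beta(\alpha)N$ of the sets.
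\end{enumerate}
\end{theorem}

Together with the framework of Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{AKMM02}, this gives a selection lemma and weak $\varepsilon$-nets in every space of bounded Radon number. The size of the selected subsets, and hence the exponent of the nets, is superexponential in $D$ along this route; see the discussion in~\cite{KS26}.

\paragraph{Separable spaces.}
With a separation axiom, the halfspaces describe the convex sets and have VC-dimension less than $D$. Moran and Yehudayoff~\cite{MY20} used this to construct weak nets, and Alon and Smorodinsky~\cite{AS26} used it to bound Tverberg numbers. The two results closest to ours are the following.

\begin{theorem}[Keller--Smorodinsky~\cite{KS26}]
A space with Radon number $D$ that is both separable and point-separable has the colorful Tverberg property with $a=O(D^3)$ colors. It admits a selection lemma for $a$-element subsets and weak $\varepsilon$-nets of size $O_D(\varepsilon^{-a})$.
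\end{theorem}

\begin{theorem}[Cho--Holmsen--Jung--Liu~\cite{CHJL26}]
In a point-separable space whose halfspaces have VC-dimension $v$, the same conclusions hold with $a=O(vh\log h)$, and thus with $a=O(D^2\log D)$.
\end{theorem}

Both proofs turn a failure of the desired conclusion into halfspaces, whose traces are then counted. A general convexity space need not have any halfspaces besides $\emptyset$ and $X$.

\subsection{Our results}

\textbf{Radon systems.} Our main tool is a statement about symmetric intersection patterns. One should think of $t\in\Q^a$ as the rainbow tuple that takes the point with index $t_l$ from the $l$-th color class. A set of tuples is good if their hulls have a common point.

\begin{definition}[Radon system]
A \emph{$(D,h)$-Radon system} on $\Q^a$ is a division of the subsets of $\Q^a$ into \emph{good} and \emph{bad} ones with the following properties.
\begin{enumerate}
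\item[(R1)] If $\varphi=(\varphi_1,\ldots,\varphi_a)$ acts coordinatewise by increasing bijections of $\Q$, then $F$ is bad if and only if $\varphi(F)$ is bad.
\item[(R2)] A set is bad if and only if it has a bad subset with at most $h$ elements.
\item[(R3)] For every finite $U\subseteq\Q^a$ there are convex sets $K(t)$, $t\in U$, in a space with Radon number at most $D$, such that $F\subseteq U$ is good if and only if $\bigcap_{t\in F}K(t)\ne\emptyset$.
\item[(R4)] A set on which some coordinate is constant is good.
\end{enumerate}
\end{definition}

Put
\[
a(D,h)=1+\sum_{j=1}^{h-1}(D-j).
\]
Then $a(D,h)\le hD$ and $a(D,h)\le a(D,D-1)=\binom D2$.

\begin{theorem}[Collapse of Radon systems]\label{thm:core}
If $a\ge a(D,h)$, then $\Q^a$ is good in every $(D,h)$-Radon system on $\Q^a$.
\end{theorem}

\paragraph{Homogeneous colorful Tverberg theorems.}
Ramsey's theorem converts Theorem~\ref{thm:core} into our main result. It needs no separation or compactness assumption.

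\begin{theorem}[Homogeneous colorful Tverberg theorem]\label{thm:main}
Let $a=a(D,h)\le\binom D2$. For every $m$ there is $n=n(D,m)$ such that, in every convexity space with Radon number at most $D$ and Helly number at most $h$, any color classes $P_1,\ldots,P_a$ of size $n$ have subclasses $Q_1,\ldots,Q_a$ of size $m$ whose $m^a$ rainbow hulls have a common point.
\end{theorem}

In separable spaces a different argument gives a subquadratic bound. We state it in a $k$-wise form. The colorful $k$-wise Tverberg theorem of~\cite{KS26} uses at least linearly many colors in $k$, although with much smaller classes.

\begin{theorem}[Separable spaces]\label{thm:separable}
Let $k\ge1$ and $a=\lceil 8(D-1)\sqrt k\,\rceil$. For every $m$ there is $n=n(a,m)$ such that, in every separable space with Radon number at most $D$, any color classes $P_1,\ldots,P_a$ of size $n$ have subclasses $Q_1,\ldots,Q_a$ of size $m$ with the following property: any $k$ convex sets that each meet all of $Q_1,\ldots,Q_a$ have a common point.
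\end{theorem}

For $k=h$, all rainbow hulls of $Q_1,\ldots,Q_a$ therefore have a common point. We call $a$ \emph{admissible} for a space if $a=a(D,h)$, or if the space is separable and $a=\lceil 8(D-1)\sqrt h\,\rceil$. So $\binom D2$ is always admissible, and $\lceil 8(D-1)^{3/2}\rceil$ is admissible for separable spaces.

\paragraph{Selection lemmas.}
The next theorem is a colorful second selection lemma. It contains the colorful and the uncolored first selection lemmas.

\begin{theorem}[Selection lemma]\label{thm:selection}
For every $0<\alpha\le1$ there is $\lambda=\lambda(D,\alpha)>0$ such that the following holds whenever $a$ is admissible. If $P_1,\ldots,P_a$ are nonempty color classes and $\mathcal E$ is a set of at least $\alpha\prod_l|P_l|$ rainbow tuples, then some point lies in the hulls of at least $\lambda\prod_l|P_l|$ members of $\mathcal E$.
\end{theorem}

\begin{theorem}[Colorful Tverberg theorem]\label{thm:tverberg}
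If $a$ is admissible, then the space has the colorful Tverberg property with $a$ colors, with a constant that depends only on $D$.
\end{theorem}

\paragraph{Weak $\varepsilon$-nets and piercing.}
A \emph{weak $\varepsilon$-net} for a finite multiset $P$ is a subset of $X$ that meets every convex set containing at least $\varepsilon|P|$ points of $P$. We write $\tau$ for the transversal number of a family and $\tau^*$ for its fractional transversal number.

\begin{theorem}[Weak nets and piercing]\label{thm:nets}
If $a$ is admissible, then every finite multiset has a weak $\varepsilon$-net of size at most $C_D\varepsilon^{-a}$ for all $0<\varepsilon\le1$, and every finite family $\mathcal F$ of nonempty convex sets satisfies $\tau(\mathcal F)\le C_D\,\tau^*(\mathcal F)^a$.
\end{theorem}

\paragraph{A lower bound.}
One might hope that $D-1$ colors always suffice, as they do in $\R^d$. This is false by a factor of almost two.

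\begin{theorem}[Lower bound]\label{thm:lower}
Let $h,n\ge2$ and $w\ge1$. There is a finite convexity space with Helly number at most $h$ and Radon number at most $w\lfloor h^2/4\rfloor+h+1$, containing $w\binom h2$ pairwise disjoint color classes of $n$ distinct points each, in which no $h$ pairwise disjoint rainbow tuples have hulls with a common point.
\end{theorem}

Take $w=1$ and $h=\lfloor2\sqrt D\rfloor-2$, where $D\ge4$. It follows that Theorems~\ref{thm:main}, \ref{thm:selection} and~\ref{thm:tverberg} need more than $2D-7\sqrt D$ colors in general. If instead $h$ is fixed and $w$ grows, we see that the optimal number of colors is $\Theta(D)$ for every fixed Helly number. For $h=2$ it lies between $D-2$ and $D$.

\paragraph{Origins of the method.}
The symmetric arrays we use are the mutually indiscernible sequences of model theory, and Lemma~\ref{lem:cuts} is a standard argument from that subject~\cite{Simon15}. Ramsey-type arguments were used for Helly-type theorems by B\'ar\'any and Matou\v{s}ek~\cite{BM03} and by Holmsen and Pat\'akov\'a~\cite{HP24}. Applying Radon's property to points that witness intersections is the idea behind the proofs of Levi~\cite{Levi51}, Jamison~\cite{Jamison81}, and Holmsen and Lee~\cite{HL21}. Iterating it directly multiplies the size of a configuration by $D$ at each step. The new ingredient is a peeling procedure in which each step has an \emph{additive} cost smaller than $D$, and the Helly number bounds the number of steps. The passage to selection lemmas and weak nets follows~\cite{BFL90,ABFK92,AKMM02}, and the lower bound uses the rank method for set-pair inequalities~\cite{Lovasz77,Frankl82}.

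The upper bounds depend on one another as follows.
\[
\begin{tikzcd}[column sep=1.5em,row sep=0.9em]
\text{Collapse of Radon systems}\arrow[d,Rightarrow] & \\
\text{Homogeneous theorem}\arrow[d,Rightarrow] & \text{Separable spaces}\arrow[dl,Rightarrow]\\
\text{Selection lemma}\arrow[d,Rightarrow]\arrow[dr,Rightarrow] & \\
\text{Weak nets and piercing} & \text{Colorful Tverberg theorem}
\end{tikzcd}
\]

\paragraph{Organization of the paper.}
Section~\ref{sec:systems} proves Theorem~\ref{thm:core}, and Section~\ref{sec:ramsey} deduces Theorem~\ref{thm:main}. Section~\ref{sec:separable} treats separable spaces. Sections~\ref{sec:selection} and~\ref{sec:nets} contain the consequences, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:gap} describes what we leave unresolved.

\section{Radon systems and peeling}\label{sec:systems}

Fix a $(D,h)$-Radon system on $\Q^a$. By (R2), subsets of good sets are good, and every bad set has a finite bad subset.

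\subsection{Boxes and locked pairs}

A \emph{box} is a product $B=J_1\times\cdots\times J_a$ in which each $J_l$ is either a single rational or a nonempty open interval of $\Q$ with endpoints in $\Q\cup\{\pm\infty\}$. The coordinate $l$ is \emph{frozen} in the first case and \emph{free} in the second. For a free coordinate $l$ and $c\in J_l$, the box
\[
B[l,c]=\{t\in B:t_l=c\}
\]
is a \emph{slice} of $B$. The box \emph{avoids} a finite set $G\subseteq\Q^a$ if $g_l\notin J_l$ for all $g\in G$ and all free $l$.

A \emph{motion} of $B$ is a map $\varphi$ as in (R1) in which each $\varphi_l$ is the identity outside $J_l$. A motion maps $B$ onto itself, and it fixes $G$ pointwise if $B$ avoids $G$. If $l$ is free, then $\varphi_l$ can be chosen to send any finite subset of $J_l$ onto any other subset of $J_l$ of the same size.

\begin{definition}
Let $G$ be finite and let $B$ be a box that avoids $G$. The pair $(G,B)$ is \emph{locked} if $G\cup B$ is bad, while $G\cup B[l,c]$ is good for every slice of $B$. An element $g\in G$ is \emph{essential} if $(G\setminus\{g\})\cup B$ is good.
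\end{definition}

Every bad subset of $G\cup B$ contains all the essential elements, so (R2) limits their number. Our plan is to create essential elements one at a time, while freezing few coordinates.

\subsection{Two lemmas on locked pairs}

The first lemma finds a bad set along a diagonal of the box. Let $M$ be as in Theorem~\ref{thm:HL}.

\begin{lemma}\label{lem:diagonal}
Let $(G,B)$ be locked, and suppose that $B$ has a free coordinate. Then there are $t^1,\ldots,t^M\in B$ such that $G\cup\{t^1,\ldots,t^M\}$ is bad and $t^1_l<\cdots<t^M_l$ for every free $l$.
\end{lemma}

\begin{proof}
Choose a finite $F\subseteq B$ such that $G\cup F$ is bad. Since $G$ is good, $F$ is nonempty. Choose images $F_1,\ldots,F_M$ of $F$ under motions of $B$ so that, in every free coordinate, all values taken on $F_i$ are smaller than all values taken on $F_{i+1}$. By (R1), each $G\cup F_i$ is bad.

Apply (R3) to $U=G\cup F_1\cup\cdots\cup F_M$, and put $K_G=\bigcap_{g\in G}K(g)$. Each of the $M$ families $\{K_G\cap K(t):t\in F_i\}$ has empty intersection. Theorem~\ref{thm:HL}(i) gives $t^i\in F_i$ with $K_G\cap K(t^1)\cap\cdots\cap K(t^M)=\emptyset$, as required.
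\end{proof}

The second lemma is the source of the factor $D$ in our bound.

\begin{lemma}\label{lem:radon}
Let $(G,B)$ be locked, and let $E\subseteq G$ consist of $j<D$ essential elements. Suppose that $u\in B$ and $F\subseteq B$ are such that $G\cup\{u\}\cup F$ is bad. Then at most $D-j-1$ free coordinates of $B$ are constant on $F$.
\end{lemma}

\begin{proof}
Suppose that $L$ is a set of $D-j$ free coordinates that are constant on $F$. By (R2) we may assume that $F$ is finite. It is nonempty, since $G\cup\{u\}\subseteq G\cup B[l,u_l]$ is good for $l\in L$.

Fix $c_l\in J_l$ for $l\in L$. For each $S\subseteq L$ choose a motion $\varphi^S$ of $B$ such that
\[
\varphi^S(u)\in B[l,c_l]\quad\text{for }l\in S,
\qquad
\varphi^S(F)\subseteq B[l,c_l]\quad\text{for }l\in L\setminus S.
\]
This is possible because each coordinate $l\in L$ requires us to move just one value to $c_l$. Apply (R3) to
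\[
U=G\cup\bigcup_{S\subseteq L}\varphi^S(\{u\}\cup F).
\]
Since the pair is locked and the elements of $E$ are essential, we can choose points
\[
y_l\in\bigcap_{t\in G\cup(U\cap B[l,c_l])}K(t)\quad(l\in L),
\qquad
y_g\in\bigcap_{t\in (G\setminus\{g\})\cup(U\cap B)}K(t)\quad(g\in E).
\]
These are $D$ points, indexed by $L\,\dot\cup\,E$. Hence there are a partition $L\,\dot\cup\,E=Z_1\,\dot\cup\,Z_2$ and a point
\[
z\in\conv\{y_i:i\in Z_1\}\cap\conv\{y_i:i\in Z_2\}.
\]
Put $S=Z_1\cap L$. We check that $z\in K(t)$ for every $t\in G\cup\varphi^S(\{u\}\cup F)$.
\begin{itemize}
\item If $t=\varphi^S(u)$, then $K(t)$ contains $y_l$ for $l\in S$ and $y_g$ for $g\in E$. So it contains $y_i$ for all $i\in Z_1$.
\item If $t\in\varphi^S(F)$, then $K(t)$ contains $y_l$ for $l\in L\setminus S$ and $y_g$ for $g\in E$. So it contains $y_i$ for all $i\in Z_2$.
\item If $t\in G$, then $K(t)$ contains all the chosen points, except possibly $y_t$ when $t\in E$. So it contains all points of one of the two parts.
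\end{itemize}
In each case $z\in K(t)$ by convexity. Therefore the set
\[
G\cup\varphi^S(\{u\}\cup F)=\varphi^S(G\cup\{u\}\cup F)
\]
is good, contrary to (R1).
\end{proof}

\subsection{The peeling step}

\begin{lemma}\label{lem:peel}
Let $(G,B)$ be a locked pair with $f\ge1$ free coordinates and at least $j$ essential elements, where $j\le D-2$. Then there is a locked pair with at least $f-(D-j-1)$ free coordinates and at least $j+1$ essential elements.
\end{lemma}

\begin{proof}
Let $E$ be a set of $j$ essential elements, and take $t^1,\ldots,t^M$ from Lemma~\ref{lem:diagonal}. Put $G_0=G$ and $B_0=B$, and for $1\le i\le M$ put
\[
G_i=G\cup\{t^1,\ldots,t^i\},\qquad
B_i=\{t\in B:t_l>t^i_l\text{ for every free }l\}.
\]
The boxes $B_0\supseteq\cdots\supseteq B_M$ have the same free coordinates, and $B_i$ avoids $G_i$. The set $G_i\cup B_i$ is bad because it contains $G_M$. Also, for $g\in E$, the set
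\begin{equation}\label{eq:essential}
(G_i\setminus\{g\})\cup B_i\subseteq(G\setminus\{g\})\cup B
\end{equation}
is good.

The pair $(G_0,B_0)$ is locked. The pair $(G_M,B_M)$ is not, since $B_M$ has a slice and $G_M$ is already bad. Let $i\ge1$ be the least index for which $(G_i,B_i)$ is not locked. Starting from $B_i$, repeatedly pass to a slice whose union with $G_i$ is bad, for as long as one exists. We end with a box $B'$ such that $(G_i,B')$ is locked. Let $L$ be the set of coordinates frozen in this process. By the choice of $i$, it is nonempty.

By~\eqref{eq:essential}, the elements of $E$ are essential in $(G_i,B')$. So is $t^i$. Indeed, as $L\ne\emptyset$, the box $B'$ lies in a slice of $B_{i-1}$. Since $(G_{i-1},B_{i-1})$ is locked, the set
\[
(G_i\setminus\{t^i\})\cup B'=G_{i-1}\cup B'
\]
is good. Thus $(G_i,B')$ has at least $j+1$ essential elements.

It remains to bound $|L|$. By~\eqref{eq:essential}, the elements of $E$ are essential in the locked pair $(G_{i-1},B_{i-1})$. Apply Lemma~\ref{lem:radon} to this pair with $u=t^i$ and $F=B'$. Every coordinate in $L$ is free in $B_{i-1}$ and constant on $B'$, so $|L|\le D-j-1$.
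\end{proof}

\noindent\textbf{Theorem~\ref{thm:core} -- restatement} (Collapse of Radon systems).
If $a\ge a(D,h)$, then $\Q^a$ is good.

\begin{proof}
Suppose that $\Q^a$ is bad. By (R4), the pair $(\emptyset,\Q^a)$ is locked. Apply Lemma~\ref{lem:peel} successively with $j=0,1,\ldots,h-2$. These steps freeze at most
\[
\sum_{j=0}^{h-2}(D-j-1)=a(D,h)-1<a
\]
coordinates in total, so a free coordinate is left at every stage. We obtain a locked pair $(G,B)$ with at least $h-1$ essential elements and a free coordinate $l$.

By (R2), $G\cup B$ has a bad subset $F$ with at most $h$ elements. It contains all the essential elements, so at most one element of $F$ lies outside $G$. Hence $F\subseteq G\cup B[l,c]$ for some $c$. But this set is good, a contradiction.
\end{proof}

\section{From Radon systems to colorful Tverberg theorems}\label{sec:ramsey}

We use the product Ramsey theorem~\cite[Section~5.1]{GRS90}: for all $a,s,q,N$ there is $n$ such that every $q$-coloring of $\binom{[n]}s^a$ is constant on $\binom{I_1}s\times\cdots\times\binom{I_a}s$ for some $N$-element sets $I_1,\ldots,I_a\subseteq[n]$.

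An \emph{$n$-array} is a list of $a$ color classes of size $n$. Write $p(l,c)$ for the $c$-th point of the $l$-th class, and for $t\in[n]^a$ put
\[
K(t)=\conv\{p(1,t_1),\ldots,p(a,t_a)\}.
\]
A set $F\subseteq[n]^a$ is \emph{intersecting} if $\bigcap_{t\in F}K(t)\ne\emptyset$. Two subsets of $\Q^a$ are \emph{similar} if a map as in (R1) sends one onto the other. There are finitely many similarity classes of sets with at most $h$ elements, and each has a representative in $[h]^a$. An array is \emph{regular} if, among sets with at most $h$ elements, being intersecting depends only on the similarity class.

\begin{lemma}\label{lem:regular}
For every $N$ there is $n=n(a,h,N)$ such that every $n$-array has subclasses that form a regular $N$-array.
\end{lemma}

\begin{proof}
Given $h$-element sets $S_1,\ldots,S_a\subseteq[n]$, identify $S_1\times\cdots\times S_a$ with $[h]^a$ by increasing bijections. Color $(S_1,\ldots,S_a)$ by the list of subsets of $[h]^a$ that correspond to intersecting sets. Take homogeneous sets $I_1,\ldots,I_a$ of size $N+h$, and let $I_l'$ consist of the $N$ smallest elements of $I_l$.

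Let $F\subseteq I_1'\times\cdots\times I_a'$ have at most $h$ elements. Extend the set of its $l$-th coordinates to an $h$-element set $S_l$, using elements of $I_l\setminus I_l'$. The resulting image of $F$ in $[h]^a$ depends only on the similarity class of $F$. By homogeneity, this image determines whether $F$ is intersecting.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main} -- restatement} (Homogeneous colorful Tverberg theorem).
Let $a=a(D,h)$. If $n$ is large in terms of $D$ and $m$, then every $n$-array in a space with Radon number at most $D$ and Helly number at most $h$ has subclasses of size $m$ whose rainbow hulls have a common point.

\begin{proof}
Since $h<D$, it suffices to find $n$ for fixed $D,h,m$. Suppose that there are counterexamples for all $n$. By Lemma~\ref{lem:regular}, for each $N\ge\max\{m,h\}$ there is a regular $N$-array, in some space with the given bounds, in which $[N]^a$ is not intersecting. Let $\mathcal B_N$ be the set of similarity classes of its non-intersecting sets with at most $h$ elements. The bound on the Helly number shows that $\mathcal B_N\ne\emptyset$. There are finitely many possibilities for $\mathcal B_N$, so one set $\mathcal B$ occurs for infinitely many $N$.

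Declare a subset of $\Q^a$ bad if it contains a member of a class in $\mathcal B$, and good otherwise. Properties (R1) and (R2) are immediate. Property (R4) holds because rainbow tuples that agree in one coordinate share a point.

For (R3), a finite set $U\subseteq\Q^a$ is similar to a subset of $[N]^a$ for some $N$ with $\mathcal B_N=\mathcal B$. Use the corresponding rainbow hulls as the sets $K(t)$. By the bound on the Helly number and by regularity, a subset of $U$ is non-intersecting exactly when it is bad.

We have constructed a $(D,h)$-Radon system on $\Q^a$. As $\mathcal B\ne\emptyset$, the set $\Q^a$ is bad, which contradicts Theorem~\ref{thm:core}.
\end{proof}

\section{A subquadratic bound for separable spaces}\label{sec:separable}

Let the space be separable, and put $v=D-1$. A set shattered by halfspaces has no Radon partition, so the halfspaces have VC-dimension at most $v$. A set \emph{cuts} a color class if it contains some, but not all, of its points.

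\begin{lemma}\label{lem:cuts}
For every $m$ there is $n=n(a,m)$ such that every $n$-array has subclasses $Q_1,\ldots,Q_a$ of size $m$ of which each halfspace cuts at most $v$.
\end{lemma}

\begin{proof}
Color $t\in[n]^a$ by the set system
\[
\mathcal T(t)=\bigl\{\{l:p(l,t_l)\in H\}:H\text{ is a halfspace}\bigr\}\subseteq2^{[a]}.
\]
The product Ramsey theorem with $s=1$ gives subclasses of size $m$ on whose rainbow tuples $\mathcal T(t)$ has a constant value $\mathcal T$.

Suppose that a halfspace $H$ cuts $Q_l$ for all $l$ in a set $L$ of size $v+1$. For each $S\subseteq L$ there is a rainbow tuple whose entry of color $l\in L$ lies in $H$ exactly when $l\in S$. Thus $\mathcal T$ shatters $L$. Now fix any one rainbow tuple. Its $v+1$ entries with colors in $L$ are then distinct and shattered by halfspaces, a contradiction.
\end{proof}

Fix such subclasses. A halfspace that merely meets every class must contain all but $v$ of them. We exploit this repeatedly, by intersecting halfspaces in pairs and then separating again.

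\begin{lemma}\label{lem:merge}
Let $R\subseteq[a]$ and $s\ge0$. Suppose that $2^s$ convex sets have empty intersection, and that each of them meets $Q_l$ for every $l\in R$. Then
\[
|R|\le\frac{3v}2\sum_{i=1}^s2^{i/2}.
\]
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, the single set is empty and so is $R$. Let $s\ge1$ and $j=2^s$.

As in~\cite{AS26,KS26}, enlarge the sets to halfspaces one at a time. Each set is disjoint from the intersection of the current other sets, and that intersection is convex. So the set can be replaced by a halfspace containing it while the total intersection stays empty. Call the resulting halfspaces $H_1,\ldots,H_j$.

For $l\in R$, let $d_l$ be the number of indices $i$ for which $H_i$ cuts $Q_l$. The other $j-d_l$ halfspaces contain $Q_l$. We have $\sum_{l\in R}d_l\le jv$, so at most $v\sqrt j$ colors have $d_l>\sqrt j$. Discard these colors.

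Choose a uniformly random perfect matching on $[j]$. Discard a remaining color $l$ if both halfspaces of some matched pair cut $Q_l$. This happens with probability at most
\[
\frac1{j-1}\binom{d_l}2\le\frac{d_l(\sqrt j-1)}{2(j-1)}\le\frac{d_l}{2\sqrt j}.
\]
Hence there is a matching for which at most $v\sqrt j/2$ further colors are discarded.

Replace each matched pair by its intersection. This gives $j/2$ convex sets with empty intersection. For each surviving color $l$, one halfspace of every pair contains $Q_l$ and the other meets it. So all the new sets meet $Q_l$. We have discarded at most $\frac{3v}2\,2^{s/2}$ colors, and the induction hypothesis finishes the proof.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:separable} -- restatement} (Separable spaces).
Let $a=\lceil8(D-1)\sqrt k\,\rceil$. Every sufficiently large array has subclasses of size $m$ such that any $k$ convex sets that each meet all the subclasses have a common point.

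\begin{proof}
Take the subclasses from Lemma~\ref{lem:cuts}, and suppose that $k$ such convex sets have empty intersection. Add copies of $X$ until there are $2^s<2k$ sets. Lemma~\ref{lem:merge} with $R=[a]$ gives
\[
a\le\frac{3v}2\cdot\frac{\sqrt{2k}}{1-2^{-1/2}}<7.25\,v\sqrt k,
\]
contrary to the choice of $a$.
\end{proof}

\section{Colorful and uncolored selection lemmas}\label{sec:selection}

From here until the end of Section~\ref{sec:nets}, $a$ is admissible. By Theorems~\ref{thm:main} and~\ref{thm:separable}, there is $n$, depending only on $D$, such that every $n$-array has subclasses of size $M$ whose rainbow hulls have a common point. Here $M$ and $\beta$ are as in Theorem~\ref{thm:HL}.

\subsection{The selection lemmas}

\noindent\textbf{Theorem~\ref{thm:selection} -- restatement} (Selection lemma).
If $\mathcal E$ contains at least an $\alpha$-fraction of the rainbow tuples of $P_1,\ldots,P_a$, then some point lies in the hulls of at least $\lambda(D,\alpha)\prod_l|P_l|$ members of $\mathcal E$.

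\begin{proof}
Form a random $n$-array by drawing each $p(l,c)$ independently and uniformly from the entries of $P_l$. Jensen's inequality, applied to one color at a time, shows that all $n^a$ rainbow tuples of the array lie in $\mathcal E$ with probability at least $\alpha^{n^a}$.

Every outcome has indices $t^1,\ldots,t^M\in[n]^a$, pairwise different in each coordinate, for which $K(t^1)\cap\cdots\cap K(t^M)\ne\emptyset$. There are at most $n^{aM}$ choices of such indices. For each fixed choice, the corresponding $M$ rainbow tuples are independent and uniform. Consequently, with probability at least
\[
\alpha'=\alpha^{n^a}n^{-aM},
\]
$M$ independent uniform rainbow tuples all lie in $\mathcal E$ and have hulls with a common point.

Assign to each tuple in $\mathcal E$ its hull, and to every other rainbow tuple the empty set. Repeat all these sets equally often, so that their total number $N$ satisfies $M^2/N\le\alpha'/2$. Then $M$ independent choices from this family have distinct indices with probability at least $1-\alpha'/2$. Hence at least an $(\alpha'/2)$-fraction of its $M$-element subfamilies have a common point. By Theorem~\ref{thm:HL}(ii), some point lies in a $\beta(\alpha'/2)$-fraction of the sets. Finally, take for $\lambda$ the minimum of $\beta(\alpha'/2)$ over the finitely many admissible values of $a$.
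\end{proof}

\begin{remark}
Let $P$ be a set of at least $a$ points. Take $P_1=\cdots=P_a=P$, and let $\mathcal E$ consist of the tuples with distinct entries. These form at least an $(a!/a^a)$-fraction of all tuples. We obtain the uncolored selection lemma: some point lies in the hulls of $\Omega_D\bigl(\binom{|P|}a\bigr)$ of the $a$-element subsets of $P$.
\end{remark}

\subsection{Color classes of linear size}

\noindent\textbf{Theorem~\ref{thm:tverberg} -- restatement} (Colorful Tverberg theorem).
There is $C=C(D)$ such that any $a$ color classes of size at least $Cr$ contain $r$ pairwise disjoint rainbow tuples whose hulls have a common point.

\begin{proof}
Let $\lambda=\lambda(D,1)$, and pass to subclasses of size $N=\lceil a/\lambda\rceil r$. By Theorem~\ref{thm:selection}, some point $x$ lies in at least $\lambda N^a\ge arN^{a-1}$ rainbow hulls. A rainbow tuple shares a position with at most $aN^{a-1}$ rainbow tuples, itself included. So we can greedily pick $r$ pairwise disjoint tuples whose hulls contain $x$.
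\end{proof}

\section{Weak \texorpdfstring{$\varepsilon$}{epsilon}-nets and piercing}\label{sec:nets}

\noindent\textbf{Theorem~\ref{thm:nets} -- restatement} (Weak nets and piercing).
Every finite multiset $P$ has a weak $\varepsilon$-net of size at most $C_D\varepsilon^{-a}$, and $\tau(\mathcal F)\le C_D\,\tau^*(\mathcal F)^a$ for every finite family $\mathcal F$ of nonempty convex sets.

\begin{proof}
Let $\lambda=\lambda(D,1)$ and $C_D=1/\lambda$. We follow the greedy method of~\cite{ABFK92}. Suppose that the current net misses a convex set $C$ containing at least $\varepsilon|P|$ points of $P$. Apply Theorem~\ref{thm:selection} with all classes equal to $P\cap C$. It gives a point in the hulls of at least $\lambda(\varepsilon|P|)^a$ ordered $a$-tuples from $P\cap C$. These hulls lie in $C$, so the current net meets none of them. Add this point to the net. There are $|P|^a$ tuples in all, so the process stops after at most $C_D\varepsilon^{-a}$ steps.

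For the second statement, take an optimal fractional transversal of $\mathcal F$ with finite support and rational weights. Clearing denominators gives a multiset $P$ of which each member of $\mathcal F$ contains at least a $(1/\tau^*(\mathcal F))$-fraction. A weak $(1/\tau^*(\mathcal F))$-net for $P$ is a transversal of $\mathcal F$.
\end{proof}

\begin{remark}
The argument of Alon and Kleitman~\cite{AK92} bounds $\tau^*$ for families with the $(p,q)$-property by means of the fractional Helly theorem; see~\cite[Section~6]{KS26}. Theorem~\ref{thm:nets} therefore gives the quantitative $(p,q)$-theorem of~\cite{KS26} with exponent $O(D^{3/2})$ in place of $O(D^3)$. For $q\ge M$, it gives the corresponding theorem in all convexity spaces, with exponent $\binom D2$ and the function $\beta$ of Theorem~\ref{thm:HL}.
\end{remark}

\section{A lower bound on the number of colors}\label{sec:lower}

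\noindent\textbf{Theorem~\ref{thm:lower} -- restatement} (Lower bound).
For $h,n\ge2$ and $w\ge1$ there is a finite space with Helly number at most $h$ and Radon number at most $w\lfloor h^2/4\rfloor+h+1$, with $w\binom h2$ disjoint color classes of size $n$, in which no $h$ pairwise disjoint rainbow tuples have hulls with a common point.

\begin{proof}
Let $\Gamma$ be the edge set of the multigraph on $[h]$ with $w$ parallel edges between every two vertices. The edges will be the colors. Put $W=[n]^\Gamma$. Call an ordered tuple $(t^1,\ldots,t^h)\in W^h$ \emph{scattered} if $t^i_e\ne t^j_e$ for every edge $e$ with ends $i$ and $j$.

Let $X$ consist of the subsets of $W$ that do not contain all the entries of any scattered tuple. The convex sets are
\[
C_F=\{x\in X:F\subseteq x\},\qquad F\subseteq W.
\]
We have $C_\emptyset=X$, $C_W=\emptyset$ and $C_F\cap C_{F'}=C_{F\cup F'}$, so this is a finite convexity space. The hull of a nonempty set $Y\subseteq X$ is $C_F$ with $F=\bigcap_{y\in Y}y$. Moreover, $C_F$ is empty exactly when $F$ contains the entries of a scattered tuple. Since such a tuple has $h$ entries, the Helly number is at most $h$.

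\emph{The color classes.} For $e\in\Gamma$ and $c\in[n]$, the set $p(e,c)=\{t\in W:t_e=c\}$ belongs to $X$, and these points are distinct. Let the class of color $e$ be $p(e,1),\ldots,p(e,n)$. The rainbow tuple indexed by $t\in W$ has hull $C_{\{t\}}$. The indices of $h$ pairwise disjoint rainbow tuples form a scattered tuple, so their hulls have no common point.

\emph{The Radon number.} Suppose that $x_1,\ldots,x_m\in X$ have no Radon partition. For each nonempty proper subset $S\subset[m]$, put $F_S=\bigcap_{k\in S}x_k$. The sets $C_{F_S}$ and $C_{F_{[m]\setminus S}}$ are disjoint. So there are a scattered tuple $(t^1(S),\ldots,t^h(S))$ and a set $I(S)\subseteq[h]$ such that
\[
t^i(S)\in F_S\quad\text{for }i\in I(S),\qquad
t^j(S)\in F_{[m]\setminus S}\quad\text{for }j\notin I(S).
\]
Fix $I\subseteq[h]$. Consider the real matrix, indexed by the sets $S,S'$ with $I(S)=I(S')=I$, whose entries are
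\[
A(S,S')=\prod_{\substack{e\in\Gamma\text{ with ends }i,j\\ i\in I,\ j\notin I}}\bigl(t^i(S)_e-t^j(S')_e\bigr).
\]
Its diagonal entries are nonzero.

If $S\not\subseteq S'$, choose $k\in S\setminus S'$. Then $x_k$ contains $t^i(S)$ for all $i\in I$ and $t^j(S')$ for all $j\notin I$. The tuple formed by these entries is therefore not scattered. The defining inequality holds on all edges inside $I$ and on all edges inside $[h]\setminus I$. So it fails on an edge between the two sets, and $A(S,S')=0$. Thus $A$ is triangular when the sets are ordered by size, and it is nonsingular.

The product defining $A$ has $w|I|(h-|I|)\le w\lfloor h^2/4\rfloor$ factors. Expanding it writes $A$ as a sum of at most $2^{w\lfloor h^2/4\rfloor}$ matrices of rank at most one. This bounds the number of sets $S$ with $I(S)=I$. Summing over $I$ gives
\[
2^m-2\le2^{h+w\lfloor h^2/4\rfloor},
\]
and hence $m\le h+w\lfloor h^2/4\rfloor$. Every larger set has a Radon partition.
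\end{proof}

\section{A remark on the remaining gap}\label{sec:gap}

Let $a^*(D)$ be the least number of colors for which the conclusion of Theorem~\ref{thm:main} holds in all spaces with Radon number at most $D$. We have shown that
\[
2D-7\sqrt D<a^*(D)\le\binom D2\qquad(D\ge4).
\]
We have not determined the order of growth of $a^*(D)$ when the Helly number is allowed to grow with $D$. In separable spaces, the corresponding number lies between the Euclidean value $D-1$ and $O(D^{3/2})$.

Our constants come from Ramsey's theorem and are very large. In point-separable spaces, the method of~\cite{CHJL26} uses more colors but gives much better constants. In particular, our results concern the number of colors and the resulting exponents. They give no polynomial bound on the sizes of the color classes, and so none on the ordinary Tverberg numbers.

\end{document}
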